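\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\gp}{\nabla^{\bot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\supp}{\operatorname{supp}}
\newenvironment{proof}{\noindent\textbf{Proof\ }}{\hspace*{\fill}$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}

\begin{document}

\title{Level Set Geometry and the Rate of Front Formation in the 2D
Quasi-geostrophic Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the 2D quasi-geostrophic equation can form fronts. We prove
that in every smooth solution the strength of a strong front times its length
is at most $C\|\theta_0\|_{L^\infty}I\log(2+I)$, where $I$ is the time
integral of $\|\gp\theta\|_{L^\infty}$. This estimate needs no geometric
hypothesis, and it implies the non-blowup theorems of Deng-Hou-Li-Yu. We
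construct exact smooth solutions which attain it up to a constant. We also
show that, in the setting of Deng-Hou-Li-Yu, the logarithm of the gradient
which governs the growth rate can be replaced by the logarithm of the aspect
ratio of the region where the level sets are regular. When this ratio is
bounded, their double exponential bound improves to an exponential one, and
their triple exponential bound to $\exp(Ct\log t)$.
\end{abstract}

\section{Introduction}

Whether smooth solutions of the two-dimensional quasi-geostrophic (2D QG)
equation stay smooth is a much studied model for the same question about the
3D Euler equations. The equation reads
\begin{equation}\label{eq:qg}
 D_t\theta\equiv\theta_t+u\cdot\nabla\theta=0,\qquad
 u=\gp\Lambda^{-1}\theta,
\end{equation}
where $\gp=(-\partial_2,\partial_1)$ and $\Lambda=(-\Delta)^{1/2}$. The
opposite sign convention for $u$ amounts to changing $\theta$ into $-\theta$.
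We consider smooth solutions on $[0,T_*)$ whose datum $\theta_0\not\equiv0$
either lies in every $H^s(\mathbb R^2)$, or is smooth with mean zero on
$\T^2=(\mathbb R/2\pi\mathbb Z)^2$. We write
\[
 A=\|\theta_0\|_{L^\infty},\qquad
 \Omega(t)=\|\gp\theta(\cdot,t)\|_{L^\infty},\qquad
 I(t)=\int_0^t\Omega(s)\,ds .
\]
By the Beale-Kato-Majda type criterion of Constantin-Majda-Tabak \cite{CMT},
the solution extends smoothly past $T_*<\infty$ if and only if
$I(T_*)<\infty$.

Several geometric conditions are known to limit the growth of $\Omega$. In
\cite{CMT} blow-up is excluded where the direction
$\xi=\gp\theta/|\gp\theta|$ is regular. The estimate of the stretching rate
given there contains the product of $|u|$ and the Lipschitz constant of $\xi$.
Cordoba \cite{Cor} showed that $\|u\|_{L^\infty}\lesssim\log\Omega$ for large
$\Omega$, and excluded simple hyperbolic blow-up. Cordoba-Fefferman \cite{CF}
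obtained a double exponential bound for the semi-uniform collapse of two level
curves.

Deng-Hou-Li-Yu \cite{DHLY}, adapting Deng-Hou-Yu \cite{DHY}, used only one
level set segment at each time. Their segments are nested under the flow, are
regular on the scale of their length $L(t)$, and carry a gradient comparable
to $\Omega(t)$, which is assumed to increase. They proved a triple exponential
bound if $L\gtrsim1/\log\log\Omega$, and a double exponential bound if
$L\gtrsim1$. The strongest later result that we know of is that of Hou-Shi
\cite{HS}. They proved $\log\Omega(t)\le C\exp(C\int_0^t ds/L)$ for segments
which need not be nested, but which come from one level set, have their
largest gradient at one end, and have a controlled speed at the other end.

All of these growth bounds lose one exponential through the factor
$\log\Omega$ in the velocity. The evidence offered in \cite{DHLY} that this
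loss is real is numerical. The growth results of Kiselev-Nazarov \cite{KN} and
He-Kiselev \cite{HK} concern higher derivatives and do not address it.

In this paper we examine when the logarithm is needed. We first prove an
estimate for all strong fronts of all smooth solutions, which contains the
criteria above that use a single segment. We then construct solutions of the
unforced equation for which this estimate is sharp, logarithm included.
Finally, we show that the logarithm disappears when the geometric regularity
extends from the segment to a neighborhood of comparable width. The growth is
then at most exponential.

Section \ref{sec:main} contains the statements. In Section \ref{sec:flows} we
describe two steady flows and the stretching of material curves in them. The
key estimates and the proofs of the theorems are in Section \ref{sec:proofs}.

\section{Main Results}\label{sec:main}

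Periodic functions are regarded as functions on the plane. A \emph{level set
segment} at time $t$ is a simple compact arc $l$ of an integral curve of
$\gp\theta(\cdot,t)$ on which $\gp\theta\ne0$. We denote by $|l|$ its length,
by $d(l)$ the distance between its ends, and by $\kappa=|\xi\cdot\nabla\xi|$
its curvature. Its \emph{transit time} and \emph{strength} are
\[
 \tau(l)=\int_l\frac{ds}{|\gp\theta|},\qquad G(l)=\frac{d(l)}{\tau(l)} .
\]
For a straight segment, $G(l)$ is the harmonic mean of $|\gp\theta|$. The
letters $C,c$ denote positive absolute constants unless we say otherwise.

\begin{theorem}\label{thm:front}
For every smooth solution, every level set segment $l$ at time $t$ with
$G(l)\ge2\Omega(0)$ satisfies
\begin{equation}\label{eq:front}
 G(l)\,d(l)\le CA\,I(t)\log(2+I(t)).
\end{equation}
In particular, let $c_0>0$ and let $L(t)>0$ be measurable. Suppose that at each
time there is some segment $l_t$ with $d(l_t)\ge L(t)$ and
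$G(l_t)\ge c_0\Omega(t)$. Then
\begin{align}
 \Omega(t)&\le\frac1{c_0}\max\Big\{2\Omega(0),\
   \frac{CA\,I(t)\log(2+I(t))}{L(t)}\Big\},\label{eq:OmI}\\
 \log(e+I(t))&\le\log\Big(e+\frac{2\Omega(0)t}{c_0}\Big)
   \exp\Big(\frac{CA}{c_0}\int_0^t\frac{ds}{L(s)}\Big),\label{eq:Ibound}
\end{align}
and there is no blow-up at $T_*<\infty$ if $\int_0^{T_*}dt/L<\infty$.
\end{theorem}

To compare with earlier work, consider segments $L_t$ of length $L(t)$, and put
$\Omega_L(t)=\max_{L_t}|\gp\theta|$. Let $X(\cdot,s,t)$ be the flow map of $u$
from time $s$ to time $t$. We shall refer to the following conditions, in which
$c_L>0$ and $C_0\ge1$.
\begin{itemize}
\item (H0). $L_t\subset X(L_s,s,t)$ whenever $s<t$.
\item (H1). $L(t)\ge c_L/\log\log(e^e+\Omega(t))$.
\item (H1$'$). $L(t)\ge c_L$.
\item (H2). $\int_{L_t}|\nabla\cdot\xi|\,ds\le C_0$ and
 $\int_{L_t}\kappa\,ds\le C_0$.
\end{itemize}
This form of (H2) is the one in \cite{HS}. It follows from the form in
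\cite{DHLY}, which is $L\max_{L_t}|\nabla\cdot\xi|\le C_0$ and
$L\max_{L_t}\kappa\le C_0$.

\begin{remark}\label{rem:contains}
\upshape Suppose that (H2) holds and $\Omega_L\ge c_0\Omega$. Then
$|\gp\theta|\ge c_0e^{-C_0}\Omega$ on $L_t$, by Lemma \ref{lem:transport}. Cut
$L_t$ into at most $1+C_0$ pieces of total curvature at most $1$. The longest
piece has $d\ge L/(2+2C_0)$ and $G\ge\frac12c_0e^{-C_0}\Omega$, so Theorem
\ref{thm:front} applies. Under (H1$'$), \eqref{eq:OmI} and \eqref{eq:Ibound}
give a double exponential bound. Under (H1), \eqref{eq:OmI} gives
$I'\lesssim Z\log Z\log\log Z$ with $Z=e^e+I$, and hence a triple exponential
bound. Thus both theorems of \cite{DHLY} and the non-blowup criterion of
\cite{HS} for the 2D QG equation follow, without any relation between the
segments at different times.
\end{remark}

We now improve the rates. For $0\le\rho\le\lambda$, we say that the level sets
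are \emph{$(\lambda,\rho)$-regular at $x$} if $\gp\theta(x)\ne0$ and
\begin{equation}\label{eq:reg}
 |\xi(x)^\bot\cdot\gp\theta(z)|\le\frac{|z-x|}{\lambda}\,
 \xi(x)\cdot\gp\theta(z)\qquad\text{for }|z-x|<\rho .
\end{equation}
This holds, for example, if $\gp\theta\neq0$ and $|\nabla\xi|\le1/(2\lambda)$
in the disc $B(x,\rho)$. For $\rho=0$, condition \eqref{eq:reg} is empty.

\begin{theorem}\label{thm:tube}
Assume (H0), (H2) and, for a measurable function $0\le\rho(t)\le L(t)/C_0$,
\begin{itemize}
\item (H3). The level sets are $(L(t)/C_0,\rho(t))$-regular at every point of
$L_t$.
\end{itemize}
Put
\[
 W(t)=\log\Big(2+\min\Big\{\frac{L(t)}{\rho(t)},\
 \frac{L(t)\Omega(t)}{A}\Big\}\Big).
\]
Then
\begin{equation}\label{eq:tube}
 \Omega_L(t)L(t)\le e^{C_0}\,\Omega_L(0)L(0)\,
 \exp\Big(CC_0e^{C_0}A\int_0^t\frac{W(s)}{L(s)}\,ds\Big).
\end{equation}
Suppose also that $\Omega_L\ge c_0\Omega$. Then there is no blow-up at
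$T_*<\infty$ if $\int_0^{T_*}W/L\,dt<\infty$. If moreover $L/\rho$ is bounded,
then for some $C_1,C_2$ independent of $t$,
\begin{align*}
 \log\Omega(t)&\le C_1t+C_2 &&\text{under (H1$'$)},\\
 \log\Omega(t)&\le C_1t\log(2+t)+C_2 &&\text{under (H1)}.
\end{align*}
\end{theorem}

The case $\rho=0$ is the setting of \cite{DHLY}. If regularity is known at a
point where the gradient is maximal, no segment is needed.

\begin{theorem}\label{thm:max}
Let $\rho(t)>0$ be measurable. Suppose that for almost every $t$ the level sets
are $(\rho(t),\rho(t))$-regular at some point where $|\gp\theta|=\Omega(t)$.
Then
\[
 \Omega(t)\le\Omega(0)\exp\Big(C_*A\int_0^t\frac{ds}{\rho(s)}\Big)
\]
with an absolute constant $C_*$. In particular, there is no blow-up at
$T_*<\infty$ if $\rho(t)\ge2C_*A(T_*-t)$ near $T_*$.
\end{theorem}

\begin{remark}
\upshape Condition \eqref{eq:reg} does not require a bound on the curvature of
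the neighboring level curves. Let $r\le\lambda/10$. Suppose that
$\gp\theta\ne0$ and $|\nabla\cdot\xi|\le1/\lambda$ in $\overline{B(x,2r)}$, and
that $\kappa\le1/\lambda$ on the one level curve through $x$, within arc length
$r$ of $x$. Then the level sets are $(\lambda/2,r/2)$-regular at $x$.

Indeed, $|\nabla\cdot\xi|$ is the curvature of the gradient lines. Follow the
level curve from $x$ for a signed length $s$, and then a gradient line for a
signed length $\sigma$, with $|s|,|\sigma|\le r$. Along the way $\xi$ turns by
at most $(|s|+|\sigma|)/\lambda\le1/5$. The end point $z$ is therefore within
$(|s|+|\sigma|)/10$ of $x+s\xi(x)+\sigma\xi(x)^\bot$. By Brouwer's theorem
every $z\in B(x,r/2)$ is reached, and $|s|+|\sigma|\le1.7|z-x|$. This gives
\eqref{eq:reg} with $\lambda/2$ in place of $\lambda$.
\end{remark}

The last theorem shows that the logarithms in Theorems \ref{thm:front} and
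\ref{thm:tube} are necessary.

\begin{theorem}\label{thm:sharp}
There are absolute constants $c,C>0$ such that the following holds for all
sufficiently large $N$.
\begin{enumerate}
\item[(a)] For every $T>0$ there is a smooth solution of \eqref{eq:qg} on
$\T^2\times[0,T]$, with $A=1$, for which
$l=[\frac\pi4,\frac\pi2]\times\{0\}$ is at all times a level set segment
satisfying (H2) with $C_0=C$, and
\[
 cNe^{(2+t)N}\le\min_l|\gp\theta(\cdot,t)|\le\Omega(t)\le CNe^{(2+t)N}.
\]
\item[(b)] There is a smooth solution on $\T^2\times[0,1]$, with $1\le A\le2$,
and there are segments $L_t=X(L_0,0,t)$, such that
$L\max_{L_t}(|\nabla\cdot\xi|+\kappa)\le1$, $\Omega_L\ge\Omega/2$, and
\[
 c\le\frac{L(t)}{1+Nt}\le C,\qquad
 c\le\frac{\Omega(t)}{e^{21N}(1+Nt)}\le C .
\]
\end{enumerate}
\end{theorem}

\begin{remark}
\upshape In (a), at $t=1$, we have $G(l)\ge2\Omega(0)$, and both sides of
\eqref{eq:front} are comparable to $Ne^{3N}$. So \emph{\eqref{eq:front} is
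optimal up to the constant}, for arbitrarily large values of $I$. Also
\[
 \Omega(t)\ge c\,\Omega(0)^{1+t/3}\qquad\text{on }[0,T].
\]
Hence (H1$'$), (H2) and $\Omega_L\ge c_0\Omega$ do not imply a bound
$\log\Omega\le C_1t+C_2$ in which $C_1$ depends only on $A,c_L,C_0,c_0$, even if
$C_2$ may depend also on a bound for $\Omega(0)$.

In (b) the segments are nested and $\int_0^1ds/L\to0$ as $N\to\infty$, while
$\Omega$ grows by a factor comparable to $N$. With $\rho=0$, the quantity
$\int_0^1W/L\,ds$ is comparable to $\log N$. So in \eqref{eq:tube} with
$\rho=0$, $W$ cannot be replaced by $o(\log(L\Omega/A))$.
\end{remark}

\begin{remark}
\upshape The data in Theorem \ref{thm:sharp} depend on $N$ and $T$. We do not
construct a single solution with double exponential growth for all time. The
segments in (a) are not nested, and we do not decide whether the hypotheses of
\cite{DHLY} alone give exponential growth with constants depending on the
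datum. Condition (H3) with $\rho\sim L$ is an additional hypothesis, which the
computations in \cite{DHLY} were not designed to test.
\end{remark}

\section{Two Model Flows}\label{sec:flows}

The solutions of Theorem \ref{thm:sharp} are perturbations of two steady
states. Each has a thin front, which drives a jet of speed about $N$. Here we
construct these states and compute the stretching of a material curve in each.
Bars denote quantities attached to the steady state. We use the elementary
velocity bounds of Lemma \ref{lem:vel} below, whose proof does not depend on
this section.

\subsection{A cellular flow}

The first state is a smooth QG version of the Bahouri-Chemin cross \cite{BC}.
For the 2D Euler equation, Denisov \cite{Den} perturbed this cross to obtain
fast growth on long time intervals, and Elgindi-Huang \cite{EH} constructed
smooth steady states near it from a semilinear equation.

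\begin{lemma}\label{lem:cell}
For large $N$ there is a smooth steady solution $\bar\theta$ on $\T^2$ with
$\|\bar\theta\|_{L^\infty}=1$ and $\bar\Omega\le e^{2N}$, which is odd in each
variable and vanishes near the $x_1$-axis. On this axis $\bar u=(v(x_1),0)$,
with $v>0$ on $(0,\pi)$. The function
\[
 w(x)=v(x)\exp\Big(N\int_x^{\pi/2}\frac{dz}{v(z)}\Big)
\]
satisfies $w\le CN$ on $(0,\pi)$. On $[\frac\pi4,\frac\pi2]$ we have
$w\ge cN$, and the total variation of $\log w$ is at most $C$.
\end{lemma}

\begin{proof}
Put $\eta=e^{-N}$. We extend functions on $Q=(0,\pi)^2$ oddly in each variable
and periodically. On such functions
$\Lambda^{-1}=\pi^{-1/2}\int_0^\infty e^{s\Delta_D}s^{-1/2}ds$, where
$\Delta_D$ is the Dirichlet Laplacian of $Q$. So $\Lambda^{-1}$ preserves
order on $Q$.

Let $p(x,s)$ solve the Dirichlet heat equation on $(0,\pi)$ with datum
$\mathbf 1_{(\eta,\pi-\eta)}$. Then
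\begin{equation}\label{eq:heat}
 p(x,s)=p(\pi-x,s)\ge c\min\{1,x/\sqrt s\},\qquad
 0<x\le\tfrac\pi2,\quad\eta^2\le s\le1 .
\end{equation}
To see this, take the Dirichlet solution on $(0,2)$ with datum
$\mathbf 1_{(1,2)}$. At time $1$ it is at least $cy$ at each $y\in[0,1]$.
Compare $p$ with its rescaling to $(0,2\sqrt s)$ if $x\le\sqrt s$, and to
$(x-\sqrt s,x+\sqrt s)$ otherwise.

Let $f_0=\mathbf 1_{(\eta,\pi-\eta)^2}$. Integrating over
$\eta^2\le s\le4\eta^2$ and using \eqref{eq:heat}, we get
$\Lambda^{-1}f_0\ge2\delta$ on $(\eta,\pi-\eta)^2$, where $\delta=c\eta$. Fix a
smooth odd nondecreasing $F$ with $F=0$ on $[0,1]$ and $F=1$ on $[2,\infty)$,
and set $f_{k+1}=F(\Lambda^{-1}f_k/\delta)$. Then
$f_0\le f_1\le f_2\le\dots\le1$ on $Q$, and the limit satisfies
\[
 f=F(\Lambda^{-1}f/\delta).
\]
Since $\Lambda^{-1}$ maps $L^\infty$ to $C^{1/2}$ and $C^{k+1/2}$ to
$C^{k+3/2}$, the function $f$ is smooth. It vanishes near the axes, because
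$\Lambda^{-1}f$ vanishes on them. We take $\bar\theta=-f$, which is steady
because it is a function of its stream function. Then
$v(x)=\partial_2\Lambda^{-1}f(x,0)$.

The heat flow preserves the property of being symmetric about $x_1=\pi/2$ and
nondecreasing in $x_1$ on $(0,\pi/2)$. Hence every $f_k$ has this property in
$Q$, and so does $v$. From $f\ge f_0$ and \eqref{eq:heat} we obtain, for
$0<x\le\pi/2$,
\begin{equation}\label{eq:vlow}
 v(x)\ge c\int_{\eta^2}^1\min\Big\{1,\frac x{\sqrt s}\Big\}\frac{ds}s
 \ge2c\log\frac{1+x/\eta}{1+x}\ge c\log\Big(1+\frac x\eta\Big).
\end{equation}
The equation for $f$ gives $\bar\Omega\le C\|\bar u\|_{L^\infty}/\eta$. Since
$\bar u$ has mean zero, \eqref{eq:mod} gives
$\|\bar u\|_{L^\infty}\le C\log(2+\bar\Omega)$. Therefore
$\|\bar u\|_{L^\infty}\le CN$ and $\bar\Omega\le\eta^{-2}$. As $v(0)=0$,
\eqref{eq:mod} also gives $v(x)\le C\sqrt x/\eta$.

For $x\ge\pi/2$ we have $w\le v\le CN$. For $x<\pi/2$ we split the integral at
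$\eta$ and $\sqrt\eta$ and use \eqref{eq:vlow}. This gives
\[
 w(x)\le Cv(x)\max\{1,(\eta/x)^\beta\},\qquad\beta=CN\eta .
\]
For large $N$ we have $\beta\le1/2$ and $\eta^{-\beta}\le e$. So $w\le CN$ for
$x\ge\eta^2$, and $w\le C(x/\eta^2)^{1/2-\beta}\le C$ for $x\le\eta^2$.
Finally, on $[\frac\pi4,\frac\pi2]$ the function $v$ is monotone and lies
between $cN$ and $CN$. The last two assertions follow.
\end{proof}

Let $x(a,t)$ solve $\dot x=v(x)$ with $x(a,0)=a\in(0,\pi)$. Then
$\partial_ax=v(x)/v(a)$ and $\int_a^x dz/v=t$, so that
\begin{equation}\label{eq:eigen}
 w(a)\,\partial_ax(a,t)=e^{Nt}\,w(x(a,t)).
\end{equation}
Thus a passive gradient with profile $w$ along the axis keeps its shape and
grows at the rate $N$.

\subsection{A shear flow}\label{sec:shear}

Let $\bar\theta(x_2)$ be a standard mollification of
$\operatorname{sgn}\sin x_2$ at scale $e^{-20N}$. It is steady,
$\bar\Omega\le Ce^{20N}$, and $\bar u=(U(x_2),0)$. By Fourier series, $U$ is the
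mollification of $U_0(y)=\frac2\pi\log|\tan(y/2)|$. For $0\le a\le1$ put
\[
 h(a)=2\arctan e^{\pi N(a-2)/2},\qquad\text{so that}\quad U_0(h(a))=N(a-2).
\]
Then $e^{-\pi N}\le h\le2e^{-\pi N/2}$, and $h\to0$ in $C^2[0,1]$ as
$N\to\infty$. In particular $\bar\theta=1$ near the graph of $h$. On the range
of $h$ we have $|(U-U_0)^{(j)}|\le Ce^{-20N}e^{(j+1)\pi N}$ for $j\le2$. Hence
$U\circ h-N(a-2)\to0$ in $C^2[0,1]$. The flow carries the graph of $h$ to the
curve $\gamma_t(a)=(a+tU(h(a)),h(a))$, and
\begin{equation}\label{eq:shear}
 \gamma_t'=(1+Nt,0)+o(1),\qquad\gamma_t''=o(1)\qquad(N\to\infty),
\end{equation}
uniformly for $a,t\in[0,1]$. So this nearly straight curve is stretched
uniformly by the factor $1+Nt$.

\section{Level Set Dynamics and Proofs of the Theorems}\label{sec:proofs}

\subsection{Level set dynamics and key estimates}

We use the following notation.
\begin{itemize}
\item $\alpha=\xi\cdot\nabla u\cdot\xi$ is the stretching rate.
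\item $\zeta$ is a fixed smooth radial function with $0\le\zeta\le1$, equal to
$1$ on $B(0,\frac12)$ and supported in $B(0,1)$.
\item $\Gamma(z)=1/(2\pi|z|)$ is the kernel of $\Lambda^{-1}$ on the plane, and
$\Gamma_r(z)=\zeta(z/r)\Gamma(z)$.
\item $u_r=\Gamma_r*\gp\theta$ and $u^r=u-u_r$ are the near and far parts of
the velocity.
\end{itemize}

\subsubsection{Level set dynamics}

The following facts are standard; see \cite{CMT,DHLY}.

\begin{lemma}\label{lem:transport}
The flow maps level set segments to level set segments and preserves their
transit times. For a segment $l$ carried by the flow,
$\frac d{dt}|l|=\int_l\alpha\,ds$. Moreover
$D_t|\gp\theta|=\alpha|\gp\theta|$ and
$\xi\cdot\nabla\log|\gp\theta|=-\nabla\cdot\xi$.
\end{lemma}

\begin{proof}
Since $\theta$ is transported and $\det\nabla X=1$, we have
\[
 \gp\theta(X(a,s,t),t)=\nabla_aX(a,s,t)\,\gp\theta(a,s).
\]
Hence $X$ maps a solution of $\gamma'=\gp\theta(\gamma,s)$ to a solution of
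$\gamma'=\gp\theta(\gamma,t)$ on the same parameter interval. The length of
that interval is the transit time. Differentiating the displayed formula in
time gives the equation for $|\gp\theta|$, and then the one for
$|l|=\int|\gamma'|$. The last identity is $\nabla\cdot(|\gp\theta|\xi)=0$.
\end{proof}

\subsubsection{Estimates of the velocity and of the stretching rate}

The next lemma is a scale invariant form of Cordoba's bound \cite{Cor}.

\begin{lemma}\label{lem:vel}
For all $r>0$ and all points $a,b$,
\begin{gather}
 \|u_r\|_{L^\infty}\le Cr\Omega,\qquad
 \|\nabla u^r\|_{L^\infty}\le CA/r,\label{eq:split}\\
 |u^r(a)-u^r(b)|\le CA\log(2+|a-b|/r),\label{eq:far}\\
 |u(a)-u(b)|\le C\min\big\{A\log(2+\Omega|a-b|/A),\
 (A\Omega|a-b|)^{1/2}\big\}.\label{eq:mod}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\Gamma_r\|_{L^1}\le Cr$ and
$\nabla u^r=\nabla\gp(\Gamma-\Gamma_r)*\theta$. The last kernel has $L^1$ norm
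at most $C/r$. The formula also holds in the periodic case, as one sees on
Fourier modes. This proves \eqref{eq:split}, and \eqref{eq:far} when
$|a-b|\le r$. If $R=|a-b|>r$, write
$u^r=u^R+\gp(\Gamma_R-\Gamma_r)*\theta$. This kernel has $L^1$ norm at most
$C\log(2R/r)$, and \eqref{eq:far} follows. For \eqref{eq:mod} take
$r=A/\Omega$ and $r=(A|a-b|/\Omega)^{1/2}$, respectively.
\end{proof}

The following estimate is the reason for the exponential bounds. It contains no
velocity term, in contrast with the estimate in \cite{CMT}. The cancellation is
of the same kind as in the geometric lemma of Bertozzi-Constantin \cite{BeC}
for vortex patches.

\begin{lemma}\label{lem:point}
If the level sets are $(\lambda,\rho)$-regular at $x$ and $\rho>0$, then
\[
 |\xi\cdot\nabla u_{\rho/2}\cdot\xi|(x)\le CA/\lambda .
\]
\end{lemma}

\begin{proof}
Choose coordinates with $x=0$ and $\xi(x)=(1,0)$. Let $B=B(0,\rho)$ and
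$q=-\partial_2\theta$. Condition \eqref{eq:reg} says that
$|\partial_1\theta|\le|z|q/\lambda$ in $B$. Hence $q\ge0$ and
$|\nabla\theta|\le\sqrt2\,q$ in $B$. Integrating along vertical chords, we get
\begin{equation}\label{eq:bv}
 \int_Bq\,dz\le4A\rho .
\end{equation}
Because $\partial_1\theta(0)=0$, we may integrate by parts:
\[
 \xi\cdot\nabla u_{\rho/2}\cdot\xi\,(0)
 =-\int\Gamma_{\rho/2}\,\partial_2\partial_1\theta\,dz
 =\int\partial_2\Gamma_{\rho/2}\,\partial_1\theta\,dz .
\]
Since $\Gamma_{\rho/2}$ is radial,
$|\partial_2\Gamma_{\rho/2}|\le C|z_2|/|z|^3$. The integral is therefore
bounded by $CS/\lambda$, where
\[
 S=\int\zeta(z/\rho)\,\frac{|z_2|}{|z|^2}\,q(z)\,dz .
\]
It remains to show that $S\le CA$. The function $P(z)=\arctan(z_1/|z_2|)$ is
bounded and belongs to $W^{1,1}_{\rm loc}(\mathbb R^2)$. It satisfies
$\partial_1P=|z_2|/|z|^2$ and $|\partial_2P|\le1/|z|$. Thus
\[
 \gp\theta\cdot\nabla P=q\,\partial_1P+\partial_1\theta\,\partial_2P
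 \ge\frac{|z_2|}{|z|^2}\,q-\frac q\lambda\qquad\text{in }B.
\]
Multiply by $\zeta(z/\rho)$ and integrate. As $\gp\theta$ is divergence free,
\[
 S\le-\int P\,\gp\theta\cdot\nabla[\zeta(z/\rho)]\,dz+\frac1\lambda\int_Bq\,dz
 \le C\Big(\frac1\rho+\frac1\lambda\Big)\int_Bq\,dz .
\]
By \eqref{eq:bv} and $\rho\le\lambda$, this is at most $CA$.
\end{proof}

\begin{lemma}\label{lem:arc}
Assume (H2) and (H3) at time $t$. Then every subsegment $l\subset L_t$
satisfies $|\int_l\alpha\,ds|\le CC_0AW(t)$.
\end{lemma}

\begin{proof}
Let $a$ be an end of $l$ and let $V$ be a smooth vector field. Integration by
parts along $l$ and (H2) give
\[
 \Big|\int_l\xi\cdot\partial_sV\,ds\Big|\le(1+C_0)\max_l|V-V(a)| .
\]
With $V=u$, \eqref{eq:mod} gives
$|\int_l\alpha\,ds|\le CC_0A\log(2+L\Omega/A)$. If $\rho>0$, we can instead
take $V=u^{\rho/2}$, which by \eqref{eq:far} contributes at most
$CC_0A\log(2+L/\rho)$. By Lemma \ref{lem:point}, the near part $u_{\rho/2}$
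contributes at most $|l|\,CAC_0/L\le CC_0A$. The smaller of the two bounds is
the one claimed.
\end{proof}

\subsubsection{Thin filaments}

We next show that a material curve lying in a plateau of a steady state can be
made the level curve which carries the largest gradient of an exact solution.
We add a filament of small amplitude and width, and compare the solution with
an explicit approximation. High frequency approximate solutions of this general
kind were used for the 2D QG equation by Cordoba and Martinez-Zoroa \cite{CMZ}.

Fix an odd $\chi\in C_c^\infty(-1,1)$ with $|\chi'|\le1$,
$\int s\chi(s)\,ds=0$, and $\chi(s)=s$ for $|s|\le s_0$, where $s_0>0$. To
obtain one, start from a narrow odd bump, and cancel its first moment with a
small odd bump supported in $\frac12<|s|<1$.

\begin{lemma}\label{lem:filament}
Let $\bar\theta$ be a smooth steady solution on $\T^2$ with flow $\bar X_t$.
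Let $Y_0$ be a smooth diffeomorphism of $\T^2$ with Jacobian $1$, and put
$Y_t=\bar X_t\circ Y_0$. Let $g\ge0$ be smooth and $2\pi$-periodic. Suppose that
$\bar\theta\circ Y_0$ equals a constant $\theta_*$ near $\supp g\times\{0\}$.
Put
\[
 g_t(a_1)=g(a_1)\,|\partial_1Y_t(a_1,0)| .
\]
Fix $T>0$ and a compact interval $J$ on which $g>0$. For small $\eps>0$, the
solution $\theta^\eps$ with
\[
 \theta^\eps(Y_0(a),0)=\bar\theta(Y_0(a))+\eps g(a_1)\chi(a_2/\eps),
 \qquad|a_2|\le\pi,
\]
is smooth on $[0,T]$. As $\eps\to0$, the following hold uniformly in
$t\in[0,T]$.
\begin{enumerate}
\item[(i)] $u^\eps\to\bar u$ uniformly, and
$\Omega^\eps(t)\to\max\{\bar\Omega,\max g_t\}$.
\item[(ii)] The set $\{\theta^\eps=\theta_*\}\cap Y_t(J\times[-s_0\eps,s_0\eps])$
is a curve $a_1\mapsto Y_t(a_1,b(a_1,t))$, with $b=o(\eps)$ and $b\to0$ in
$C^2(J)$. Along it, $|\gp\theta^\eps|\to g_t$ in $C^1(J)$.
\end{enumerate}
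\end{lemma}

\begin{proof}
Constants in this proof may depend on everything except $\eps$. There are three
steps.

\medskip\noindent\textbf{1. The approximate solution.}
The bracket $\{f,h\}=\gp f\cdot\nabla h$ is invariant under $Y_t$. Put
$\bar\Theta=\bar\theta\circ Y_0=\bar\theta\circ Y_t$ and
$\Psi f=(\Lambda^{-1}(f\circ Y_t^{-1}))\circ Y_t$. For
$\theta=\bar\theta+\phi\circ Y_t^{-1}$, equation \eqref{eq:qg} becomes
\begin{equation}\label{eq:lag}
 \phi_t+\{\Psi\phi,\phi\}+\{\Psi\phi,\bar\Theta\}=0 .
\end{equation}
Write $f=\mathcal O(\eps^m)$ if
$|\partial_1^j(\eps\partial_2)^kf|\le C_{j,k,\nu}\,\eps^{m-\nu}$ on
$\T^2\times[0,T]$ for all $j,k\ge0$ and $\nu>0$. Let
$\Sigma=\supp g\times[-\eps,\eps]$.

The kernel $\Gamma_{\rm per}$ of $\Lambda^{-1}$ on $\T^2$ is even, is smooth
away from $0$, and differs from $\Gamma$ by a smooth function near $0$. We have
\[
 \Psi f(a)=\int_{[-\pi,\pi]^2}
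 \Gamma_{\rm per}\big(Y_t(a)-Y_t(a-z)\big)f(a-z)\,dz .
\]
This kernel and each of its derivatives in $a$, at fixed $z$, are bounded by
$C/|z|$. The integral of $1/|z|$ over a strip of width $2\eps$ in the square is
at most $C\eps|\log\eps|$. So if $f=\mathcal O(\eps^m)$ and
$h=\mathcal O(\eps^n)$ are supported in $\Sigma$, then
\begin{equation}\label{eq:calc}
 \Psi f=\mathcal O(\eps^{m+1}),\qquad
 \{\Psi f,h\}=\mathcal O(\eps^{m+n}),\qquad
 \supp\{\Psi f,h\}\subset\Sigma .
\end{equation}
Define
\[
 \phi_1=\eps g(a_1)\chi(a_2/\eps),\qquad
 \phi_2=-\int_0^t\{\Psi\phi_1,\phi_1\}\,ds=\mathcal O(\eps^2),\qquad
 \phi=\phi_1+\phi_2 .
\]
The left side of \eqref{eq:lag} is then $R=R_1+R_2$, where
\[
 R_1=\{\Psi\phi_1,\phi_2\}+\{\Psi\phi_2,\phi\},\qquad
 R_2=\{\Psi\phi,\bar\Theta\}.
\]
By \eqref{eq:calc}, $R_1=\mathcal O(\eps^3)$, and it is supported in a set of
area at most $C\eps$.

The support of $\nabla\bar\Theta$ stays at a fixed distance from $\Sigma$. On
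it, each derivative of $\Psi\phi$ has the form $\int\omega\phi$, with $\omega$
in a bounded set of smooth functions. The moment conditions on $\chi$ give
$\int\omega\phi_1=O(\eps^4)$. For $\phi_2$ we use the symmetrization of Resnick
\cite{Res}. With $f=\phi_1\circ Y_s^{-1}$ and $\tilde\omega=\omega\circ Y_s^{-1}$,
at time $s$,
\[
 \int\omega\{\Psi\phi_1,\phi_1\}
 =-\frac12\iint f(x)f(y)\,\gp\Gamma_{\rm per}(x-y)\cdot
 \big(\nabla\tilde\omega(x)-\nabla\tilde\omega(y)\big)\,dx\,dy .
\]
The integrand is at most $C\eps^2/|x-y|$ and is supported in
$Y_s(\Sigma)\times Y_s(\Sigma)$. So the integral is $O(\eps^4|\log\eps|)$, and
the same bound holds for each derivative of $R_2$. Altogether,
\begin{equation}\label{eq:res}
 \eps^k\|\nabla^kR\|_{L^2}\le C\eps^{13/4},\qquad0\le k\le4 .
\end{equation}

\medskip\noindent\textbf{2. The error.}
Let $\theta^a=\bar\theta+\phi\circ Y_t^{-1}$ and
$u^a=\gp\Lambda^{-1}\theta^a$. We have
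$\|\nabla^k(\phi\circ Y_t^{-1})\|_{L^\infty}\le C\eps^{1-k}$ for $k\ge0$. The
splitting \eqref{eq:split} with $r=\eps$ shows that, for any smooth $f$,
\[
 \|\nabla\gp\Lambda^{-1}f\|_{L^\infty}
 \le C\big(\eps\|\nabla^2f\|_{L^\infty}+\eps^{-1}\|f\|_{L^\infty}\big).
\]
Therefore, with no logarithmic loss,
\begin{equation}\label{eq:app}
 \|\nabla^k\theta^a\|_{L^\infty}+\|\nabla^ku^a\|_{L^\infty}\le C\eps^{1-k},
 \qquad k\ge1 .
\end{equation}
The error $\theta'=\theta^\eps-\theta^a$ vanishes at $t=0$. With
$u'=\gp\Lambda^{-1}\theta'$, it satisfies
\[
 \theta'_t+(u^a+u')\cdot\nabla\theta'+u'\cdot\nabla\theta^a=-R\circ Y_t^{-1}.
\]
Let $E^2=\sum_{k=0}^4\eps^{2k}\|\nabla^k\theta'\|_{L^2}^2$. The Riesz
transforms are bounded on $L^2$, so the Sobolev inequality at scale $\eps$
gives
\begin{equation}\label{eq:sob}
 \|\nabla^j\theta'\|_{L^\infty}+\|\nabla^ju'\|_{L^\infty}\le C\eps^{-1-j}E,
 \qquad j=0,1,2 .
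\end{equation}
Apply $\eps^k\nabla^k$ to the equation and pair with
$\eps^k\nabla^k\theta'$. The transport term drops out. By \eqref{eq:app}, the
terms $\eps^k\nabla^ju^a\,\nabla^{k-j+1}\theta'$ with $1\le j\le k$, and the
terms $\eps^k\nabla^ju'\,\nabla^{k-j+1}\theta^a$ with $0\le j\le k$, have $L^2$
norm at most $CE$. By the usual commutator estimate, the quadratic terms have
$L^2$ norm at most
$C(\|\nabla u'\|_{L^\infty}+\|\nabla\theta'\|_{L^\infty})E$. With
\eqref{eq:res} and \eqref{eq:sob} we arrive at
\[
 \frac{dE}{dt}\le C(1+\eps^{-2}E)E+C\eps^{13/4},\qquad E(0)=0 .
\]
For small $\eps$, a continuity argument gives $E\le C\eps^{13/4}$ as long as the
solution exists and $t\le T$. In particular its gradient stays bounded, so it
is smooth on $[0,T]$.

\medskip\noindent\textbf{3. The level curve.}
We have found that
\[
 \Theta\equiv\theta^\eps\circ Y_t=\bar\Theta+\phi_1+\phi_*,\qquad
 \phi_*=\phi_2+\theta'\circ Y_t .
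\]
By \eqref{eq:sob} and $\phi_2=\mathcal O(\eps^2)$,
\[
 |\phi_*|\le C\eps^{7/4},\quad|\nabla\phi_*|\le C\eps^{3/4},\quad
 |\nabla\partial_1\phi_*|\le C\eps^{1/4},\quad
 |\partial_2^2\phi_*|\le C\eps^{-1/4}.
\]
Also $\gp\theta^\eps\circ Y_t=\nabla Y_t\,\gp\Theta$. So $|\gp\theta^\eps|$
equals $|\chi'(a_2/\eps)|\,g_t(a_1)+o(1)$ on $Y_t(\Sigma)$, and
$|\gp\bar\theta|+o(1)$ elsewhere. The convergence of $u^\eps$ follows from
\eqref{eq:calc} and \eqref{eq:sob}. This proves (i).

On $J\times[-s_0\eps,s_0\eps]$ we have $\Theta-\theta_*=g(a_1)a_2+\phi_*$. Its
zero set is therefore a graph $a_2=b$ with $b=O(\eps^{7/4})$. On this graph,
with subscripts denoting derivatives,
\begin{gather*}
 b'=-\frac{\Theta_1}{\Theta_2}=O(\eps^{3/4}),\qquad
 b''=-\frac{\Theta_{11}+2\Theta_{12}b'+\Theta_{22}b'^2}{\Theta_2}
 =O(\eps^{1/4}),\\
 \Theta_2=g+O(\eps^{3/4}),\qquad
 \frac{d\Theta_2}{da_1}=\Theta_{12}+\Theta_{22}b'=g'+O(\eps^{1/4}).
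\end{gather*}
Since $\gp\Theta=-\Theta_2\,(1,b')$ there, we have
$|\gp\theta^\eps|=\Theta_2\,|\frac d{da_1}Y_t(a_1,b)|$. This proves (ii).
\end{proof}

\subsection{Proofs of the Theorems}

\subsubsection{Proof of Theorem \ref{thm:front}}

Let $l_s$, $0\le s\le t$, be the pullback of $l$ to time $s$, and put
$d(s)=d(l_s)>0$. By Lemma \ref{lem:transport} all the $l_s$ have the same
transit time $\tau$. Hence
\[
 q(s)\equiv\frac{d(s)}{\tau\,\Omega(s)}\le1 .
\]
We follow the dimensionless quantity $k(s)=d(s)^2/(A\tau)$, noting that
$\Omega d/A=k/q$. The ends of $l_s$ move with the fluid, so \eqref{eq:mod}
gives
\[
 |k'|\le C\,\frac d\tau\,\log\Big(2+\frac{\Omega d}A\Big)
 =C\Omega\,q\log\Big(2+\frac kq\Big)\le C\Omega\log(2+k).
\]
In the last step we used $q\le1$ and $q\log(1/q)\le\log2$. The assumption
$G(l)\ge2\Omega(0)$ gives
\[
 k(0)\le\frac{\tau\,\Omega(0)^2}A\le\frac{\tau\,G(l)^2}{4A}=\frac{k(t)}4 .
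\]
So $k_*=\max_{[0,t]}k$ satisfies $k_*\le\frac14k_*+CI(t)\log(2+k_*)$. This
implies first $k_*\le C(I+I^2)$, and then $k_*\le CI\log(2+I)$. Since
$Ak(t)=G(l)d(l)$, we have proved \eqref{eq:front}.

Now take $l=l_t$ as in the second part of the theorem. Either
$G(l_t)<2\Omega(0)$ or \eqref{eq:front} applies, and \eqref{eq:OmI} follows in
both cases. Fix $t$ with $\int_0^tds/L<\infty$. For $s\le t$ put
\[
 Z(s)=e+\frac{2\Omega(0)t}{c_0}
 +\frac{CA}{c_0}\int_0^s\frac{I\log(2+I)}{L}\,ds' .
\]
Integrating \eqref{eq:OmI} gives $e+I\le Z$. Hence
$Z'\le(CA/c_0)L^{-1}Z\log Z$, which yields \eqref{eq:Ibound}. If
$\int_0^{T_*}dt/L<\infty$, then $I(T_*)<\infty$ and the solution extends.
\hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:tube}}

By (H0), the pullbacks of the $L_t$ to time $0$ are decreasing subarcs of
$L_0$. So $L$ and $\Omega_L$ are measurable, and are locally bounded above and
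below by positive constants.

Fix $t$. Let $l_s\subset L_s$ be the pullback of $L_t$ to time $s\le t$, and let
$\tau$ be the common transit time. Then $|l_s|/\tau\le\Omega_L(s)$. By Lemmas
\ref{lem:transport} and \ref{lem:arc},
\[
 \frac d{ds}\frac{|l_s|^2}\tau=\frac{2|l_s|}\tau\int_{l_s}\alpha
 \le CC_0A\,W(s)\,\Omega_L(s).
\]
At $s=0$ we have $|l_0|^2/\tau\le\Omega_L(0)L(0)$. At $s=t$, (H2) and Lemma
\ref{lem:transport} give $|\gp\theta|\ge e^{-C_0}\Omega_L(t)$ on $L_t$, so that
$|l_t|^2/\tau\ge e^{-C_0}\Omega_L(t)L(t)$. Therefore $y=\Omega_LL$ satisfies
\[
 y(t)\le e^{C_0}\Big(y(0)+CC_0A\int_0^t\frac{W(s)}{L(s)}\,y(s)\,ds\Big),
\]
and Gronwall's inequality gives \eqref{eq:tube}.

Assume now that $\Omega_L\ge c_0\Omega$. In the rest of the proof, constants
depend on the datum and on the constants in the hypotheses. If
$\int_0^{T_*}W/L\,dt<\infty$, then \eqref{eq:tube} gives $\Omega\le C/L$. As
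$W\ge\log2$, it follows that $I(T_*)<\infty$.

If $L/\rho$ is bounded, then so is $W$. Under (H1$'$), \eqref{eq:tube} is then
the exponential bound. Under (H1), put
$Z(t)=\int_0^t\log\log(e^e+\Omega)\,ds$. Then \eqref{eq:tube} gives
$\Omega\le Ce^{CZ}\log\log(e^e+\Omega)$, and so
$\log(e^e+\Omega)\le C(1+Z)$. Thus $Z'\le C\log(e+Z)$, whence
$Z\le Ct\log(2+t)$. The stated bound follows. \hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:max}}

The function $\Omega$ is locally Lipschitz. Let $t$ be a time at which it is
differentiable and the hypothesis holds, at a point $x$. The function
$s\mapsto|\gp\theta|(X(x,t,s),s)$ touches $\Omega$ from below at $s=t$. By
Lemma \ref{lem:transport}, $\Omega'(t)=\alpha(x,t)\Omega(t)$. Lemma
\ref{lem:point} with $\lambda=\rho$, together with \eqref{eq:split}, gives
\[
 |\alpha(x,t)|\le|\xi\cdot\nabla u_{\rho/2}\cdot\xi|(x)
 +\|\nabla u^{\rho/2}\|_{L^\infty}\le C_*A/\rho(t).
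\]
Integration in time proves the estimate. If $\rho(t)\ge2C_*A(T_*-t)$ near
$T_*$, the same differential inequality gives
$\Omega(t)\lesssim(T_*-t)^{-1/2}$, which is integrable. \hfill$\Box$

\subsubsection{Proof of Theorem \ref{thm:sharp}}

In both cases we fix $N$ and the time interval first, and then take $\eps$ small
in Lemma \ref{lem:filament}.

\begin{itemize}
\item \textbf{Part (a).}
Take the steady state of Lemma \ref{lem:cell} and $Y_0=\mathrm{id}$, so that
$Y_t(a,0)=(x(a,t),0)$. Choose a compact interval $J\subset(0,\pi)$ containing
every $a$ such that $x(a,t)\in[\frac\pi4,\frac\pi2]$ for some $t\in[0,T]$. Let
$g=e^{2N}\sigma w$, where $\sigma\in C_c^\infty(0,\pi)$, $0\le\sigma\le1$, and
$\sigma=1$ on $J$. By \eqref{eq:eigen},
\[
 g_t(a)=e^{(2+t)N}\sigma(a)\,w(x(a,t)).
\]
By Lemma \ref{lem:cell}, $g_t\le CNe^{(2+t)N}$ everywhere. When
$x(a,t)\in[\frac\pi4,\frac\pi2]$, we also have
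$g_t(a)\ge cNe^{(2+t)N}\ge\bar\Omega$.

The datum is odd in $x_2$, and hence so is $\theta^\eps$. Therefore $b=0$, and
$l$ is a level set segment with $\kappa=0$. The bounds on the gradient follow
from Lemma \ref{lem:filament}. By Lemma \ref{lem:transport},
$\int_l|\nabla\cdot\xi|\,ds$ is the total variation of $\log|\gp\theta^\eps|$
on $l$. As $\eps\to0$ it converges, uniformly in $t$, to the total variation of
$\log w$ on $[\frac\pi4,\frac\pi2]$, which is at most $C$. Finally $A=1$,
because the filament lies where $\bar\theta=0$.

\item \textbf{Part (b).}
Take the shear flow of Section \ref{sec:shear}. Extend $h$ to a smooth periodic
function and let $Y_0(a)=(a_1,a_2+h(a_1))$. Then $Y_t(a_1,0)=\gamma_t(a_1)$ for
$a_1\in[0,1]$. Let $g=e^{21N}\sigma$, where $\sigma\in C_c^\infty(0,1)$,
$0\le\sigma\le1$, and $\sigma=1$ on $J=[\frac18,\frac78]$. By \eqref{eq:shear},
\[
 g_t=e^{21N}(1+Nt+o(1))\,\sigma\qquad(N\to\infty),
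\]
and $\max g_t>\bar\Omega$. For small $\eps$ we have $1\le A\le2$.

Let $L_0=\gamma_0([\frac14,\frac34])$, and let $L_t$ be its image under the flow
of $u^\eps$. On $L_t$ we have $\theta^\eps=1$. Since $u^\eps\to\bar u$
uniformly, the coordinates $a=Y_t^{-1}(X)$ of a particle change by an amount
which tends to $0$ with $\eps$. A particle of $L_t$ cannot reach
$|a_2|=s_0\eps$, since $\theta^\eps\ne1$ there for $a_1\in J$. Hence $L_t$ is a
subarc of the curve in Lemma \ref{lem:filament}(ii), and its end parameters
tend to $\frac14$ and $\frac34$.

It follows that, as $\eps\to0$ and uniformly in $t\in[0,1]$, the length $L(t)$
tends to $\int_{1/4}^{3/4}|\gamma_t'|\,da$. Both
$\max_{L_t}\kappa$ and $\max_{L_t}|\nabla\cdot\xi|$ have upper limit at most
$\max|\gamma_t''|/|\gamma_t'|^2$. Both $\Omega_L(t)$ and $\Omega(t)$ have limits
of the form $e^{21N}(1+Nt+o(1))$. All the assertions of (b) now follow from
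\eqref{eq:shear} when $N$ is large. \hfill$\Box$
\end{itemize}

\begin{thebibliography}{99}

\bibitem{BC} H. Bahouri and J.-Y. Chemin, \'Equations de transport relatives
\`a des champs de vecteurs non-lipschitziens et m\'ecanique des fluides,
\emph{Arch. Rational Mech. Anal.} 127 (1994), 159--181.

\bibitem{BeC} A. Bertozzi and P. Constantin, Global regularity for vortex
patches, \emph{Comm. Math. Phys.} 152 (1993), 19--28.

\bibitem{CMT} P. Constantin, A. Majda and E. Tabak, Formation of strong fronts
in the 2-D quasigeostrophic thermal active scalar, \emph{Nonlinearity} 7
(1994), 1495--1533.

\bibitem{Cor} D. Cordoba, Nonexistence of simple hyperbolic blow-up for the
quasi-geostrophic equation, \emph{Ann. of Math.} 148 (1998), 1135--1152.

\bibitem{CF} D. Cordoba and C. Fefferman, Growth of solutions for QG and 2D
Euler equations, \emph{J. Amer. Math. Soc.} 15 (2002), 665--670.

\bibitem{CMZ} D. Cordoba and L. Martinez-Zoroa, Non existence and strong
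ill-posedness in $C^k$ and Sobolev spaces for SQG, \emph{Adv. Math.} 407
(2022).

\bibitem{DHLY} J. Deng, T. Y. Hou, R. Li and X. Yu, Level set dynamics and the
non-blowup of the 2D quasi-geostrophic equation, \emph{Methods Appl. Anal.} 13
(2006), 157--180.

\bibitem{DHY} J. Deng, T. Y. Hou and X. Yu, Geometric properties and nonblowup
of 3D incompressible Euler flow, \emph{Comm. Partial Differential Equations}
30 (2005), 225--243.

\bibitem{Den} S. Denisov, Double exponential growth of the vorticity gradient
for the two-dimensional Euler equation, \emph{Proc. Amer. Math. Soc.} 143
(2015), 1199--1210.

\bibitem{EH} T. M. Elgindi and Y. Huang, Regular and singular steady states of
the 2D incompressible Euler equations near the Bahouri-Chemin patch,
arXiv:2207.12640.

\bibitem{HK} S. He and A. Kiselev, Small scale creation for solutions of the
SQG equation, arXiv:1903.07485.

\bibitem{HS} T. Y. Hou and Z. Shi, Dynamic growth estimates of maximum
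vorticity for 3D incompressible Euler equations and the SQG model,
arXiv:1011.5514.

\bibitem{KN} A. Kiselev and F. Nazarov, A simple energy pump for the surface
quasi-geostrophic equation, arXiv:1106.4591.

\bibitem{Res} S. Resnick, \emph{Dynamical problems in non-linear advective
partial differential equations}, Ph.D. thesis, University of Chicago, 1995.

\end{thebibliography}

\end{document}
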